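\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\one}{\mathbf 1}
\newcommand{\R}{\mathbb R}

\title{A short proof of the adjacency-degree theorem for cographs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a graph $G$, let $M_G$ be the space that the adjacency matrix and the
degree matrix generate from the all-ones vector. Lu and Li proved that if
$G$ is a cograph, then $M_G$ consists of all functions that are constant on
the stable cells of color refinement. We give a short proof by a single
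induction on the number of vertices. The main step of their argument, which
uses the signless Laplacian and Perron--Frobenius theory, is replaced by
the observation that the order of a join is at most the sum of its minimum
and maximum degree. With one more case the proof extends to $P_4$-sparse
graphs, which answers a question of Lu and Li.
\end{abstract}

\section{Introduction}

Two vertices of a graph $G$ can often be distinguished by counting the walks
that start at them, weighted by the degrees met along the way. If $A$ and
$D$ are the adjacency and degree matrices of $G$ and $\one$ is the all-ones
vector, these counts are the entries of the vectors
\begin{equation}\label{eq:words}
  D^{a_0}AD^{a_1}\cdots AD^{a_\ell}\one\qquad(\ell,a_0,\dots,a_\ell\ge0).
\end{equation}
We write $M_G$ for their real span.

A second method is color refinement. Its output, the stable partition, is
the coarsest equitable partition of $G$; here a partition is
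\emph{equitable} if any two vertices of one cell have equally many
neighbours in each cell (see~\cite{RSU1994}). Let $W_G$ be the space of
functions that are constant on the stable cells. One always has
$M_G\subseteq W_G$. Lu and Li showed that the inclusion can be strict, and
proved the following~\cite[Theorem~1.1]{LuLi2026}.

\begin{theorem}[Lu and Li]\label{thm:main}
If $G$ is a cograph, then $M_G=W_G$.
\end{theorem}

The purpose of this paper is to give a simpler proof. The companion results
on pairs of cographs~\cite[Theorems~1.3 and~6.3]{LuLi2026} then follow by
applying Theorem~\ref{thm:main} to a disjoint union.

\begin{theorem}[Lu and Li]\label{thm:hom}
Suppose that two cographs $G$ and $H$ satisfy
\[
  \hom(T,G)/|V(G)|=\hom(T,H)/|V(H)|
\]
whenever $T$ is a caterpillar. Then this equality holds for all trees $T$.
Moreover, there is a bijection between the stable cells of $G$ and of $H$
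that preserves relative sizes and the numbers of neighbours between cells.
\end{theorem}

Our proof also applies to a larger class. In a \emph{$P_4$-sparse} graph, no
set of five vertices contains two different induced paths on four vertices.
The next theorem answers~\cite[Question~8.4]{LuLi2026}.

\begin{theorem}\label{thm:sparse}
Theorems~\ref{thm:main} and~\ref{thm:hom} hold for $P_4$-sparse graphs.
\end{theorem}

Here is the idea. Call a set of vertices balanced if every function in $M_G$
has the same mean on it as on the whole graph. If a component is unbalanced,
then $M_G$ splits into the spaces of two smaller graphs and induction
applies. To reach this situation we partition the cograph into as many
balanced modules as possible. A function in $M_G$ is determined by its
values on any one part. Apart from a trivial case, each part induces a
disjoint union or a join and supplies a Laplacian eigenvalue of $G$. If both
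kinds of part occurred, the sum of their eigenvalues would be smaller than
$\delta+\Delta+1$, where $\delta$ and $\Delta$ are the minimum and maximum
degree. By complementation it would also be larger. So we may assume that
all parts induce unions. Deleting the edges between the parts then leaves
$M_G$ unchanged and exposes an unbalanced component.

\subsection*{Related work}
The use of $A$ and $D$ together goes back to McKay's work on
trees~\cite{McKay1977}. Dvo\v{r}\'ak~\cite{Dvorak2010} and Dell, Grohe and
Rattan~\cite{DGR2018} characterized color refinement by homomorphism counts
from trees. Lu has recently studied variants of $M_G$ for vertex-deleted
Cartesian products~\cite{Lu2026a} and, over the integers, for random
graphs~\cite{Lu2026b}.

The only earlier proof of Theorem~\ref{thm:main} that we know is the one
in~\cite{LuLi2026}. It compares the moments and the color refinement
quotients of two connected cographs under two families of formal
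transformations. This takes a double induction, on $\dim M_G$ and on the sum
of the orders, and a further induction then glues the components together.
The critical case is excluded by a theorem on arbitrary
graphs~\cite[Theorem~5.1]{LuLi2026}, whose proof combines eigenvalue
estimates for the signless Laplacian, the Perron--Frobenius theorem and a
Sylvester equation.

We take several ideas from that paper, and reprove what we use. The
reformulation by entrywise products and the invariance under complementation
are in~\cite[Section~2]{LuLi2026}. Our Lemma~\ref{lem:split} is a weak form
of their Lemma~4.1, and our Lemma~\ref{lem:restrict} plays the role of their
Lemma~2.4. Balanced partitions were suggested by their descent through the
cotree (Lemma~6.1 there), which also ends in one of two ways, each governed
by a Laplacian eigenvalue. The new points are that all descents are replaced
by one partition of one graph, and that the critical case is settled by
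looking at a vertex of minimum degree (Proposition~\ref{prop:key}). We need
no moments, quotients or formal transformations, and we neither use nor
reprove their Theorem~5.1. The Laplacian eigenvectors of unions and joins
that appear below are classical~\cite{Merris1998}, as is the fact that
Laplacian eigenvalues do not exceed the order of the graph~\cite{AM1985}.

\subsection*{Organisation}
Sections~\ref{sec:prelim} and~\ref{sec:balanced} contain four short lemmas
that hold for all graphs. Theorems~\ref{thm:main} and~\ref{thm:hom} are
proved in Section~\ref{sec:cographs}. The additional case needed for
Theorem~\ref{thm:sparse} is in Section~\ref{sec:beyond}.

\section{Preliminaries}\label{sec:prelim}

All graphs are finite, simple and nonempty. Throughout, $G$ has vertex set
$V$ of size $n$ and Laplacian $L=D-A$, and $M=M_G$; subscripts indicate
other graphs. We regard vectors as functions on $V$ and multiply them
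entrywise. A subspace is \emph{invariant} if $A$ and $D$ map it into itself,
so $M$ is the least invariant subspace containing $\one$. If $Z$ is the set
of all vertices of some given degree, then multiplication by its indicator
$\one_Z$ is a polynomial in $D$, and so
\begin{equation}\label{eq:degree}
  \one_Zf\in M\qquad\text{for all }f\in M .
\end{equation}

To prove $M=W_G$ it suffices to show that $M$ is closed under products.
Indeed, $W_G$ is invariant and contains $\one$, so $M\subseteq W_G$. If $M$
is a subalgebra of $\R^V$, then it is spanned by the indicators of the cells
of a partition. This partition is equitable since $AM\subseteq M$, so it
refines the stable partition and $W_G\subseteq M$.

The all-ones matrix $J$ has image $\R\one$, and
$A+A_{\overline G}=J-I$ and $D+D_{\overline G}=(n-1)I$. Therefore
\begin{equation}\label{eq:complement}
  M_{\overline G}=M_G\qquad\text{and}\qquad L+L_{\overline G}=nI-J .
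\end{equation}
Laplacians are positive semidefinite, so the eigenvalues of $L$ lie in
$[0,n]$.

\begin{lemma}\label{lem:shift}
Let $F$ be a graph on a set $X\subseteq V$. If $(Af)|_X-A_F(f|_X)$ is a
constant function for every $f\in M$, then $M|_X=M_F$.
\end{lemma}

\begin{proof}
Taking $f=\one$ shows that the degrees in $G$ and in $F$ differ by a
constant on $X$. Hence $M|_X$, which contains the constants, is invariant
under $A_F$ and $D_F$, and so $M|_X\supseteq M_F$. Likewise
$\{f\in M: f|_X\in M_F\}$ contains $\one$ and is invariant under $A$ and
$D$, so it equals $M$.
\end{proof}

For nonempty $X\subseteq V$ let $m_X(f)$ be the mean of $f$ on $X$, and put
$m=m_V$. We call $X$ \emph{balanced} in $G$ if $m_X(f)=m(f)$ for all
$f\in M$.

\begin{lemma}\label{lem:split}
If $G$ has an unbalanced component, then there is a union $S$ of components,
with $\emptyset\ne S\ne V$, such that $M=M_{G[S]}\oplus M_{G[V\setminus S]}$
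inside $\R^V=\R^S\oplus\R^{V\setminus S}$. In particular $\one_S\in M$.
\end{lemma}

\begin{proof}
Averaging over each component is the orthogonal projection onto $\ker L$. It
is a polynomial in $L$ and so preserves $M$. Hence $M$ contains a
nonconstant function $h$ that is constant on components. Multiplication by
$h$ commutes with $A$ and $D$ and sends $\one$ into $M$, so $hM\subseteq M$.
Let $S$ be a level set of $h$. Then $\one_S$ is a polynomial in $h$, so
$\one_SM\subseteq M$ and $M=M|_S\oplus M|_{V\setminus S}$.
Lemma~\ref{lem:shift} identifies the two summands.
\end{proof}

\section{Balanced partitions}\label{sec:balanced}

A nonempty set $X\subseteq V$ is a \emph{module} if each vertex outside $X$
is adjacent to all of $X$ or to none of it. Let $k_X$ be the number of
outside vertices of the first kind. Fix a partition $\Pi$ of $V$ into
balanced modules that has as many parts as possible; it exists because $V$
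is a balanced module. The graphs $G$ and $\overline G$ have the same modules
and the same balanced sets, so we use the same $\Pi$ for both. Let $G_\Pi$
be obtained from $G$ by deleting all edges between different parts.

Between two disjoint modules either all edges or no edges are present. The
outside neighbours of a part $X$ therefore form a union of balanced parts,
on which any $f\in M$ sums to $k_X\,m(f)$. Thus for $f\in M$ we have
\begin{align}
  (Af)|_X&=A_{G[X]}(f|_X)+k_X\,m(f)\,\one ,\label{eq:A}\\
  (Lf)|_X&=(L_{G[X]}+k_XI)(f|_X)\qquad\text{if }m(f)=0.\label{eq:L}
\end{align}

\begin{lemma}\label{lem:restrict}
For each $X\in\Pi$, restriction to $X$ is a bijection from $M$ onto
$M_{G[X]}$. If $k_X$ is the same for all $X\in\Pi$, then $M=M_{G_\Pi}$.
\end{lemma}

\begin{proof}
Everything except injectivity follows from \eqref{eq:A} and
Lemma~\ref{lem:shift}. Let $N=\{f\in M:f|_X=0\}$. Each $f\in N$ has
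$m(f)=m_X(f)=0$. So $N$ is orthogonal to $\one$, and it is invariant by
\eqref{eq:A}. As $A$ and $D$ are symmetric, $N^\perp$ is an invariant
subspace containing $\one$. Hence $N\subseteq M\subseteq N^\perp$, and $N=0$.
\end{proof}

Call $Y\in\Pi$ a \emph{union part} if $G[Y]$ is disconnected and a
\emph{join part} if $\overline G[Y]$ is disconnected. Put $\lambda_Y=k_Y$ in
the first case and $\lambda_Y=k_Y+|Y|$ in the second. Complementation
exchanges the two kinds of part. It replaces $k_Y$ by $n-|Y|-k_Y$, and hence
$\lambda_Y$ by $n-\lambda_Y$.

\begin{lemma}\label{lem:eigen}
If $Y$ is a union part, then some component of $G[Y]$ is unbalanced in $G$.
If $Y$ is a union part or a join part, then there is $g_Y\in M$ that has no
zero on $Y$ and satisfies $m(g_Y)=0$ and $Lg_Y=\lambda_Yg_Y$.
\end{lemma}

\begin{proof}
Let $Y$ be a union part. The components of $G[Y]$ are modules of $G$, so by
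the choice of $\Pi$ one of them is unbalanced in $G$. It is also unbalanced
in $G[Y]$, because $Y$ is balanced and $M|_Y=M_{G[Y]}$.
Lemma~\ref{lem:split}, applied to $G[Y]$, gives a union $S$ of its
components, with $0<|S|<|Y|$, and a function $g_Y\in M$ with
\[
  g_Y|_Y=\one_S-\frac{|S|}{|Y|}\,\one .
\]
This function has no zero on $Y$, and $m(g_Y)=m_Y(g_Y)=0$. By \eqref{eq:L},
$Lg_Y-k_Yg_Y$ vanishes on $Y$, so it is zero by Lemma~\ref{lem:restrict}.
For a join part, apply this to $\overline G$ and use \eqref{eq:complement}.
\end{proof}

\section{Cographs}\label{sec:cographs}

The cographs form the smallest class of graphs that contains $K_1$ and is
closed under disjoint unions and complements. This class is also closed
under induced subgraphs, and each of its members other than $K_1$ is
disconnected or has a disconnected complement~\cite{CLS1981}.

\subsection{Unions and joins do not mix}

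\begin{lemma}\label{lem:bound}
Let $C$ be $K_1$ or a graph with disconnected complement. Then every
eigenvalue $\mu$ of $L_C$ satisfies
\begin{equation}\label{eq:bound}
  0\le\mu<\delta(C)+\Delta(C)+1 .
\end{equation}
\end{lemma}

\begin{proof}
For $K_1$ we have $\mu=0$. Otherwise let $u$ have minimum degree in $C$, and
let $v$ lie in a different component of $\overline C$. Every vertex is
adjacent in $C$ to $u$ or to $v$, so $\mu\le|V(C)|\le\delta(C)+\Delta(C)$.
\end{proof}

\begin{proposition}\label{prop:key}
Let $G$ be a cograph. Then $k_X$ is the same for all union parts $X$, and
$\Pi$ does not contain both a union part and a join part.
\end{proposition}

\begin{proof}
Let $X$ be a union part and let $Y$ be a union part or a join part. Write
$\delta=\delta(G)$ and $\Delta=\Delta(G)$, and let $Z$ be the set of
vertices of degree $\delta$. By \eqref{eq:degree}, both $\one_Z$ and
$\one_Zg_Y$ lie in $M$. By Lemma~\ref{lem:restrict}, the support of a
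nonzero function in $M$ meets every part. So $Z$ meets $Y$, where $g_Y$ has
no zero. Hence $\one_Zg_Y\ne0$, and its support meets $X$. We obtain a
vertex $u\in X$ of degree $\delta$ with $g_Y(u)\ne0$.

Let $C$ be the component of $G[X]$ containing $u$, and recall that
$k_X=\lambda_X$. By \eqref{eq:L}, the restriction of $g_Y$ to $C$ is an
eigenvector of $L_C$ with eigenvalue $\lambda_Y-\lambda_X$. Moreover
$\delta(C)=\delta-\lambda_X$ and $\Delta(C)\le\Delta-\lambda_X$. Since $C$
is a connected cograph, \eqref{eq:bound} applies and gives
\begin{equation}\label{eq:two}
  \lambda_X\le\lambda_Y\qquad\text{and}\qquad
  \lambda_X+\lambda_Y<\delta+\Delta+1 .
\end{equation}

If $Y$ is a union part, we may exchange $X$ and $Y$ in the first inequality,
so $k_X=k_Y$. If $Y$ is a join part, it is a union part of $\overline G$,
and the second inequality for $\overline G$ reads
\[
  (n-\lambda_Y)+(n-\lambda_X)<(n-1-\Delta)+(n-1-\delta)+1 .
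\]
This says $\lambda_X+\lambda_Y>\delta+\Delta+1$, contrary to \eqref{eq:two}.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show by induction on $n$ that $M$ is closed under products. If some part
of $\Pi$ is a single vertex, as happens for $n=1$, then $M=\R\one$ by
Lemma~\ref{lem:restrict}. Otherwise every part is a union part or a join
part. By Proposition~\ref{prop:key}, after replacing $G$ by $\overline G$ if
necessary, all parts are union parts and all $k_X$ are equal. Then
$M=M_{G_\Pi}$ by Lemma~\ref{lem:restrict}. In particular $G$ and $G_\Pi$
have the same balanced sets, so $G_\Pi$ has an unbalanced component by
Lemma~\ref{lem:eigen}. Lemma~\ref{lem:split} now gives
$M=M_{G_\Pi[S]}\oplus M_{G_\Pi[V\setminus S]}$ with $\emptyset\ne S\ne V$.
Both graphs on the right are smaller cographs. So both summands are closed
under products, and hence so is $M$.
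\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hom}]
Form the vector \eqref{eq:words} in the cograph $U=G\sqcup H$. Its sums over
$V(G)$ and $V(H)$ are $\hom(T,G)$ and $\hom(T,H)$, where the caterpillar $T$
is a path $x_0\cdots x_\ell$ with $a_i$ leaves attached to $x_i$. By the
hypothesis and Theorem~\ref{thm:main}, every function in $W_U=M_U$ therefore
has the same mean on $V(G)$ as on $V(H)$.

For a rooted tree, consider the function that counts its homomorphisms to
$U$ according to the image of the root. It is built from $\one$ by applying
$A$ and taking products, so it lies in $W_U$. This proves the first
assertion. Next, the indicators of the stable cells of $U$ lie in $W_U$, so
each cell occupies the same positive fraction of $V(G)$ and of $V(H)$. Color
refinement runs separately on $G$ and on $H$, so the cells of $U$ cut out
the stable cells of both graphs. This gives the bijection, and it preserves
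numbers of neighbours because the stable partition of $U$ is equitable.
\end{proof}

\begin{remark}
With $F=K_2\sqcup K_1$, Lu and Li use the joins $F\vee F\vee F$ and
$(F\sqcup F)\vee(F\sqcup F)$ to show why a direct induction over the cotree
is difficult: the two graphs satisfy the hypothesis of
Theorem~\ref{thm:hom}, but their complements do not. If $G$ is their
disjoint union, we can take for $\Pi$ the seven copies of $F$. Each is a
union part with $k_X=6$, so one step replaces $G$ by $G_\Pi=7F$ and splits
this graph into $7K_2$ and $7K_1$.
\end{remark}

\section{Beyond cographs}\label{sec:beyond}

A \emph{spider} is a graph whose vertex set is partitioned into an
independent set $S$, a clique $K$ and a possibly empty set $R$ as follows.
We have $|S|=|K|=r\ge2$; the edges between $S$ and $K$ form an $e$-regular
bipartite graph with $e\in\{1,r-1\}$; and each vertex of $R$ is adjacent to
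all of $K$ and to none of $S$. The $P_4$-sparse graphs are closed under
induced subgraphs, complements and disjoint unions. We use the theorem of
Jamison and Olariu~\cite{JO1992} that a $P_4$-sparse graph other than $K_1$
is disconnected, has a disconnected complement, or is a spider.

A spider is connected, and its complement is a spider. The degrees are $e$
on $S$, between $r$ and $r+|R|-1$ on $R$, and $r+|R|+e-1$ on $K$. So $S$ and
$K$ are the sets of vertices of minimum and of maximum degree. Together with
the singletons of $R$ they form an equitable partition. Hence, for a spider
$C$, every function in $M_C$ is constant on $S$ and on $K$.

\begin{lemma}\label{lem:spider}
The bound \eqref{eq:bound} holds for every spider $C$. Consequently
Proposition~\ref{prop:key} holds for $P_4$-sparse graphs.
\end{lemma}

\begin{proof}
Let $f$ be a unit vector. In $f^TL_Cf=\sum_{uv\in E(C)}(f(u)-f(v))^2$, the
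edges inside $K\cup R$ contribute at most
$(r+|R|)\,\|f|_{K\cup R}\|^2\le r+|R|$, and the remaining edges at most
$2e$. If $f|_S\ne0$, the first contribution is less than $r+|R|$. If
$f|_S=0$, the second is at most $e$. In both cases
$f^TL_Cf<r+|R|+2e=\delta(C)+\Delta(C)+1$.

With Lemma~\ref{lem:bound}, this gives \eqref{eq:bound} for all connected
$P_4$-sparse graphs. The proof of Proposition~\ref{prop:key} used its
hypothesis only to apply \eqref{eq:bound} to connected induced subgraphs of
$G$ and $\overline G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
The deduction of Theorem~\ref{thm:hom} is unchanged, so it suffices to show,
by induction on $n$, that $M$ is closed under products. As before we may
assume that no part of $\Pi$ is a single vertex. If no part induces a
spider, the proof of Theorem~\ref{thm:main} applies, by
Lemma~\ref{lem:spider}. So let $X\in\Pi$ induce a spider, with $S$, $K$ and
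$r$ as above.

Let $S^*$ and $K^*$ be the sets of vertices of minimum and of maximum degree
in $G$, and let $R^*=V\setminus(S^*\cup K^*)$. By \eqref{eq:degree} and
Lemma~\ref{lem:restrict}, $S^*$ and $K^*$ meet every part. Hence
$S^*\cap X=S$ and $K^*\cap X=K$, and since $X$ is balanced, $|S^*|=|K^*|=pn$
for some $p>0$. Any $f\in M$ takes a single value $c$ on $S$, and then
$\one_{S^*}(f-c\one)\in M$ vanishes on $X$ and therefore everywhere. So $f$
is constant on $S^*$, and likewise on $K^*$. By \eqref{eq:degree} it follows
that
\begin{equation}\label{eq:sum}
  M=\R\one_{S^*}\oplus\R\one_{K^*}\oplus M|_{R^*},
\end{equation}
and by evaluating \eqref{eq:A} on $S$ and on $K$ we find
\begin{equation}\label{eq:counts}
  A\one_{S^*}=k_Xp\ \text{ on }S^*,\qquad
  A\one_{K^*}=k_Xp+r-1\ \text{ on }K^* .
\end{equation}

Suppose that $Y$ is a union part. By \eqref{eq:A}, a vertex of $S^*\cap Y$
has at least $k_Yp$ neighbours in $S^*$, so $k_Y\le k_X$. By \eqref{eq:L}
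and Lemma~\ref{lem:restrict}, $g_Y|_X$ is then an eigenvector of $L_{G[X]}$
with mean zero and eigenvalue $k_Y-k_X\le0$. This is impossible because
$G[X]$ is connected. The same argument in $\overline G$ excludes join parts.

Thus all parts induce spiders, and \eqref{eq:counts} shows that they have
the same $k_X$ and the same $r$. In particular $M=M_{G_\Pi}$. If $R^*$ is
empty, we are done by \eqref{eq:sum}. Otherwise each vertex of $R^*$ has, in
$G_\Pi$, exactly $r$ neighbours in $K^*$ and none in $S^*$. As the functions
in $M$ are constant on $K^*$, Lemma~\ref{lem:shift} applied to $G_\Pi$ gives
$M|_{R^*}=M_{G_\Pi[R^*]}$. This space is closed under products by induction,
and by \eqref{eq:sum} so is $M$.
\end{proof}

\section*{AI disclosure}
This paper, including its proofs, was written by the AI assistant Claude
(Anthropic). No step relies on a computer calculation.

\end{document}
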